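# A short construction of pulsating fronts for Fisher–KPP systems with mutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alfaro and Griette proved that a periodic two-type Fisher–KPP system with mutation and competition, which has no comparison principle, admits a pulsating front when the zero state is unstable. We give a short proof that produces a front at every speed $c\ge c^*$, with no separate argument for the critical speed $c^*$. The proof uses no subsolution. A small source term makes a Schauder fixed point nonzero. A single scalar differential inequality then prevents collapse as the source vanishes, and gives both limits of the front.

## 1. Introduction

### The theorem

Let $r_u,r_v,\gamma_u,\gamma_v,\mu$ be smooth $L$-periodic functions on $\mathbb R$, with $\gamma_u,\gamma_v,\mu>0$. The growth rates $r_u,r_v$ may change sign. Consider

$$
\begin{cases}
u_t=u_{xx}+u\,[r_u-\gamma_u(u+v)]+\mu(v-u),\\
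v_t=v_{xx}+v\,[r_v-\gamma_v(u+v)]+\mu(u-v).
\end{cases}\tag{1}
$$

Write $U=(u,v)$, $|U|=|u|+|v|$ and $\mathbf 1=(1,1)$. Inequalities and minima of vectors are componentwise. System (1) reads $U_t-U_{xx}=F(x,U)$, where

$$
F(x,U)=A(x)U-(u+v)\begin{pmatrix}\gamma_u u\\ \gamma_v v\end{pmatrix},
\qquad
A=\begin{pmatrix}r_u-\mu&\mu\\ \mu&r_v-\mu\end{pmatrix}.
$$

For $c>0$, call a function $U$ on $\mathbb R^2$ *$c$-pulsating* if

$$
U(t+L/c,x)=U(t,x-L)\qquad\text{for all }(t,x).
$$

Following [1, Definition 2.5], a *pulsating front of speed $c$* is a positive, classical, $c$-pulsating solution of (1) on $\mathbb R^2$ such that, locally uniformly in $x$,

$$
\lim_{t\to-\infty}U(t,x)=0,\qquad \liminf_{t\to+\infty}U(t,x)>0 .
$$

For $\lambda\ge0$, let $k(\lambda)$ be the periodic principal eigenvalue given by the Krein–Rutman theorem. It is the unique real number for which

$$
\phi_\lambda''-2\lambda\phi_\lambda'+\lambda^2\phi_\lambda+A\phi_\lambda=k(\lambda)\phi_\lambda\tag{2}
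$$

has a positive $L$-periodic solution $\phi_\lambda$. Set

$$
\lambda_1=-k(0),\qquad c^*=\inf_{\lambda>0}\frac{k(\lambda)}{\lambda}.
$$

Thus $\lambda_1$ is the periodic principal eigenvalue of $-\partial_{xx}-A$.

> **Theorem.** Assume $\lambda_1<0$. Then $c^*>0$, and (1) has a bounded pulsating front of speed $c$ for every $c\ge c^*$.

### Previous results

Alfaro and Griette [1, Theorem 2.6] proved that if $\lambda_1<0$, there is a front with some speed $0<c\le\bar c^{\,0}$. In our notation, $\bar c^{\,0}$ is the infimum of the $c\ge0$ such that $\lambda c=k(\lambda)$ for some $\lambda>0$. We shall see that $k>0$, so $\bar c^{\,0}=c^*$. The case $c=c^*$ of the Theorem therefore gives their result, including its speed bound. Their proof uses an elliptic regularisation, a Leray–Schauder degree computed through three homotopies, Bernstein gradient estimates and a Harnack inequality for systems.

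Griette and Matano [3, 5] proved, for a wider class of systems, that fronts exist if and only if $c\ge c^*$. Theirs are the most direct earlier constructions I know.

- In [3] they apply a fixed point theorem to a Poincaré map, and obtain lower bounds from an auxiliary cooperative system.
- In [5], which builds on [4], they apply Schauder's theorem on moving half-lines, between upper and lower barriers with the same decay rate, and then pass to the whole line. The lower barrier is the delicate part. It is a difference of two exponentials for $c>c^*$, and a different pair of barriers is constructed for $c=c^*$.

Girardin and Nadin [2] treat any number of components in space-time periodic media, with separate theorems for supercritical and critical speeds.

### What is new

The statement of the Theorem is known. The contribution here is the proof, which **removes the lower barrier altogether**.

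We solve the equation directly on $\mathbb R^2$, with an added source of size at most $\varepsilon$. A weighted local mass $m(t)$ of the solution satisfies

$$
m'\ge\kappa m\quad\text{whenever}\quad m\le\delta,
$$

where $\kappa,\delta>0$ do not depend on $\varepsilon$ or on the speed. This lets us translate time so that $m(0)=\delta$, and then let $\varepsilon\to0$. For the limit, the same inequality gives decay as $t\to-\infty$ and persistence as $t\to+\infty$.

The proof needs no truncated domain, Cauchy theory, auxiliary nonlinear system, spreading theorem or Harnack inequality. It does not use convexity or even continuity of $k$. Beyond basic analysis and the eigenfunctions (2), which are needed to state the result, it uses only the following.

> **Schauder–Tychonoff theorem [8].** A continuous map of a nonempty compact convex subset of a Hausdorff locally convex space into itself has a fixed point.

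The works [2, 3, 5] contain further results that are not reproved here, such as nonexistence below $c^*$, sharp decay rates and more general diffusion operators.

Several ingredients have precedents. Rewriting a wave problem as an integral equation and applying Schauder's theorem is familiar from Ma [7]. Introducing a vanishing perturbation and then recentring goes back to Weinberger's construction for order-preserving recursions [9]. Testing against a Dirichlet eigenfunction is Kaplan's method [6]. Dirichlet instability and a small normalisation are also combined in [1], through pointwise arguments.

## 2. An integral equation

Let $\mu_0=\min\mu$. Let $\gamma$ be an upper bound for $\gamma_u,\gamma_v$, and $\rho$ an upper bound for $|r_u|,|r_v|$. Fix $M>0$ so large that $\gamma_uM$ and $\gamma_vM$ are everywhere at least $\max(\rho,\mu)$.

For $v\ge0$, the function

$$
F_1(x,u,v)=u(r_u-\mu-\gamma_uu)+v(\mu-\gamma_uu)
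$$

equals $\mu v$ at $u=0$ and is nonpositive at $u=M$. The same holds for $F_2$ with $u$ and $v$ exchanged. Put

$$
N(x,U)=F(x,U)+KU,\qquad B=A+K\,\mathrm{Id},
$$

where $K>0$ is so large that $\partial_uN_1\ge\mu_0$ and $\partial_vN_2\ge\mu_0$ on $\mathbb R\times[0,M]^2$. Then $B=D_UN(x,0)$ has positive entries. Omitting the argument $x$, we have

$$
\mu_0|U|\,\mathbf 1\le N(U)\le KM\mathbf 1
\quad\text{and}\quad N(U)\le BU
\qquad\text{for }U\in[0,M]^2.\tag{3}
$$

The operator $P=\partial_t-\partial_{xx}+K$ has the fundamental solution

$$
G(t,x)=\frac{e^{-Kt-x^2/(4t)}}{\sqrt{4\pi t}}\quad(t>0),\qquad G(t,x)=0\quad(t\le0).
$$

It satisfies $\|G\|_{L^1(\mathbb R^2)}=1/K$ and $\|G_x\|_{L^1(\mathbb R^2)}=1/\sqrt K$. We shall solve $U=G*N(U)$, where $*$ denotes convolution on $\mathbb R^2$.

Let $X$ be the set of maps $U:\mathbb R^2\to[0,M]^2$ such that

$$
|U(z+h)-U(z)|\le 2KM\,\|G(\cdot+h)-G\|_{L^1}\qquad\text{for all }z,h\in\mathbb R^2 .
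$$

This set is convex and translation invariant. The right-hand side tends to $0$ with $h$, so by Arzelà–Ascoli $X$ is compact for locally uniform convergence. Since $G_x\in L^1$, its elements are Lipschitz in $x$, uniformly in $t$. We use one property of $G$.

**(R)** *If $H$ is continuous and $0\le H\le KM\mathbf 1$, then $U=G*H$ belongs to $X$. If $H$ is also Lipschitz in $x$, uniformly in $t$, then $U\in C^{1,2}$ and $PU=H$.*

The first assertion is immediate. For the second, $U_x=G_x*H$ and $U_{xx}=G_x*H_x$ are continuous, being convolutions of an $L^1$ function with bounded functions. The equation $PU=H$ holds in distributions, so $U_t$ is continuous too.

## 3. Small mass grows

From now on we assume $\lambda_1<0$.

**Lemma 1.** *There are an interval $I=[0,nL]$ with $n\ge2$, a number $\kappa>0$, and $\Psi\in C^2(I;\mathbb R^2)$, positive inside $I$ and zero at its endpoints, such that $\Psi''+A\Psi=2\kappa\Psi$.*

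*Proof.* For an integer $n\ge2$, let $J(W)=\int_I(W'\cdot W'-AW\cdot W)\,dx$. By (2),

$$
J(\phi_0)=n\lambda_1\int_0^L\phi_0\cdot\phi_0\,dx .
$$

Multiplying $\phi_0$ by the cutoff $\min(1,\,x/L,\,n-x/L)$ changes $J$ by an amount independent of $n$. So for large $n$, the infimum of $J$ over $\{W\in H_0^1(I)^2:\int_IW\cdot W=1\}$ is negative. Call it $-2\kappa$.

By compactness of $H^1_0(I)\subset L^2(I)$, there is a minimiser $\Psi$. Since $\mu>0$, replacing its components by their absolute values does not increase $J$, so we may take $\Psi\ge0$. Since $A$ is symmetric, the Euler–Lagrange equation is $\Psi''+A\Psi=2\kappa\Psi$.

Suppose that a component, say $\Psi_1$, vanishes at an interior point. At that point $0\le\Psi_1''=-\mu\Psi_2$, so $\Psi_2$ vanishes too. Both components have a minimum there, so $\Psi=\Psi'=0$. Uniqueness for linear ODEs gives $\Psi\equiv0$, a contradiction. ∎

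Write $\langle W\rangle=\int_IW\cdot\Psi\,dx$. We have $\Psi'(0)\ge0\ge\Psi'(nL)$. Hence, for every nonnegative $W\in C^2(I;\mathbb R^2)$, integration by parts gives

$$
\langle W''+AW\rangle=2\kappa\langle W\rangle-\big[W\cdot\Psi'\big]_0^{nL}\ \ge\ 2\kappa\langle W\rangle.\tag{4}
$$

**Positivity of $c^*$.** The function $W=e^{-\lambda x}\phi_\lambda$ solves $W''+AW=k(\lambda)W$, so (4) gives $k(\lambda)\ge2\kappa$. Adding the two components of (2) and integrating over a period gives $k(\lambda)\ge\lambda^2-\rho$. Therefore

$$
c^*\ge\inf_{\lambda>0}\frac{\max(2\kappa,\ \lambda^2-\rho)}{\lambda}>0 .
$$

**The mass.** Define the *mass* of $U\in X$ by $m(t)=\langle U(t,\cdot)\rangle$. For every $\eta>0$ there is $\delta(\eta)>0$ such that, for all $U\in X$ and $t\in\mathbb R$,

$$
m(t)\le\delta(\eta)\quad\Longrightarrow\quad\max_I|U(t,\cdot)|<\eta .\tag{5}
$$

Indeed, by translation invariance we may take $t=0$. The continuous functional $U\mapsto m(0)$ is positive on the compact set $\{U\in X:\max_I|U(0,\cdot)|\ge\eta\}$, so it is bounded away from zero there.

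Fix $\delta=\delta(\kappa/\gamma)$.

**Lemma 2.** *If $U\in X\cap C^{1,2}$ and $U_t-U_{xx}\ge F(x,U)$, then*

$$
m'(t)\ge\kappa\,m(t)\qquad\text{whenever }m(t)\le\delta .
$$

*Proof.* Since $F(x,U)\ge AU-\gamma|U|U$, inequality (4) gives

$$
m'(t)\ge\Big(2\kappa-\gamma\max_I|U(t,\cdot)|\Big)\,m(t).
$$

Apply (5) with $\eta=\kappa/\gamma$. ∎

## 4. Approximate fronts

**Lemma 3.** *For every $c>c^*$ and $\varepsilon>0$ there is a $c$-pulsating $U\in X$ such that*

$$
0\le U-G*N(U)\le\frac{\varepsilon}{K}\mathbf 1
\qquad\text{and}\qquad m(0)=\delta .\tag{6}
$$

*Proof.* **An upper bound.** Choose $\lambda>0$ with $\lambda c\ge k(\lambda)$, and put

$$
E(t,x)=e^{\lambda(ct-x)}\phi_\lambda(x).
$$

This function is $c$-pulsating, and $PE=BE+(\lambda c-k(\lambda))E\ge BE>0$. Since $E$ and its derivatives grow at most exponentially, Duhamel's formula applies. For every $S>0$,

$$
E(t,x)=\int_{\mathbb R}G(S,y)\,E(t-S,x-y)\,dy+\int_0^S\!\!\int_{\mathbb R}G(s,y)\,(PE)(t-s,x-y)\,dy\,ds .
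$$

Dropping the first term and letting $S\to\infty$, we obtain

$$
G*(BE)\le E.\tag{7}
$$

**A fixed point.** The $c$-pulsating elements of $X$ form a compact convex set $X_c$ containing $0$. For $U\in X_c$, define

$$
H[U]=\min\big\{N(U)+\varepsilon\mathbf 1,\ \ KM\mathbf 1,\ \ BE\big\}.\tag{8}
$$

This function is continuous and $c$-pulsating, and $0<H[U]\le KM\mathbf 1$. Convolution commutes with translations, so by (R) the map $U\mapsto G*H[U]$ sends $X_c$ into itself. The map is continuous by dominated convergence, since pointwise convergence in $X$ is locally uniform. The Schauder–Tychonoff theorem gives $U\in X_c$ with

$$
U=G*H[U].
$$

**The fixed point is a supersolution.** From $0<H[U]\le BE$ and (7) we get $0<U\le E$. By (3), it follows that $N(U)\le BU\le BE$ and $N(U)\le KM\mathbf 1$. Each of the three terms in (8) is therefore at least $N(U)$, and so

$$
N(U)\le H[U]\le N(U)+\varepsilon\mathbf 1 .
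$$

Convolving with $G$ gives the inequalities in (6).

Each component $w$ of $BE$ is $e^{\lambda(ct-x)}$ times a smooth positive periodic function. Thus $|w_x|\le Cw$, and $\min(w,KM)$ is Lipschitz in $x$, uniformly in $t$. The same is then true of $H[U]$. By (R), $U\in C^{1,2}$ and

$$
U_t-U_{xx}=H[U]-KU\ge F(x,U).
$$

So Lemma 2 applies to $U$.

**Normalisation.** Since $0<U\le E$, the mass $m$ is positive and tends to $0$ as $t\to-\infty$. If $m$ never took the value $\delta$, it would stay below $\delta$. Lemma 2 would then give $\delta>m(t)\ge m(0)e^{\kappa t}$ for all $t\ge0$, which is impossible.

Hence $m(t_0)=\delta$ for some $t_0$. Since $N$ does not depend on $t$, the translate $U(\cdot+t_0,\cdot)\in X_c$ satisfies (6). ∎

## 5. Proof of the Theorem

We showed in Section 3 that $c^*>0$. Fix $c\ge c^*$, and let $U_j$ be given by Lemma 3 with speed $c+1/j$ and $\varepsilon=1/j$. By compactness, a subsequence converges locally uniformly to some $U\in X$. The limit is $c$-pulsating, and (6) and dominated convergence give

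$$
U=G*N(U),\qquad m(0)=\delta .
$$

By (3) and (R), $U$ is a bounded classical solution of (1) on $\mathbb R^2$.

By Lemma 2, $m'>0$ wherever $m=\delta$. So $m$ can cross the level $\delta$ only upwards, and $t=0$ is its only crossing. Thus $m>\delta$ for $t>0$ and $m<\delta$ for $t<0$. Integrating $m'\ge\kappa m$ over $[t,0]$ for $t<0$, we conclude that

$$
m(t)\le\delta e^{\kappa t}\quad(t\le0),\qquad\qquad m(t)\ge\delta\quad(t\ge0).\tag{9}
$$

**The limit $t\to-\infty$.** By (9) and (5), $U(t,\cdot)\to0$ uniformly on $I\supset[0,L]$. Since $U(t,x+\ell L)=U(t-\ell L/c,x)$ for all $\ell\in\mathbb Z$, the convergence is uniform on every bounded interval.

**The limit $t\to+\infty$.** Given $b>0$, put

$$
g_b=\min\{G(s,x-y):\ 1\le s\le2,\ |x|\le b,\ y\in I\}>0 .
$$

Let $t\ge2$ and $|x|\le b$. The equation $U=G*N(U)$, the lower bound in (3), and (9) give

$$
\min(u,v)(t,x)\ \ge\ \mu_0\,g_b\int_1^2\!\!\int_I|U(t-s,y)|\,dy\,ds\ \ge\ \frac{\mu_0\,g_b\,\delta}{\max_I|\Psi|}\ >\ 0 .\tag{10}
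$$

This is the required locally uniform lower bound on both components.

**Positivity.** Since $b$ is arbitrary, (10) shows that $U>0$ on $[2,\infty)\times\mathbb R$. The identity $U(t,x)=U(t+\ell L/c,\,x+\ell L)$, with $\ell$ a large integer, extends this to $\mathbb R^2$.

Hence $U$ is a bounded pulsating front of speed $c$. ∎

**Remark (steady states).** The same argument gives the positive periodic steady state obtained by global bifurcation in [1, Theorem 2.3]. Delete $BE$ from (8), and replace $X_c$ by the set of time-independent, $L$-periodic elements of $X$. A fixed point is then a positive supersolution with constant mass, so Lemma 2 forces $m>\delta$. A subsequential limit as $\varepsilon\to0$ is a periodic steady state with $m\ge\delta$, and it is positive by (10).
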